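\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,stmaryrd}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\bP}{\mathbf P}
\newcommand{\bE}{\mathbf E}
\newcommand{\cH}{\mathcal H}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\sH}{\mathsf H}
\newcommand{\sD}{\mathsf D}
\newcommand{\bb}{\mathsf b}
\newcommand{\one}{\mathbf 1}
\newcommand{\lv}[2]{\langle #1,#2\rangle}
\newcommand{\rect}{\llbracket 0,v_N\rrbracket}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Ga}{Ga}
\allowdisplaybreaks

\title[Sharp coalescence asymptotics for semi-infinite polymers]{Sharp asymptotics for coalescence and total-variation distance of semi-infinite inverse-gamma polymers}
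\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine, up to a factor $1+o(1)$, the averaged probability that two semi-infinite inverse-gamma polymers fail to coalesce in a rectangle of size $N$. The result holds at every temperature and in every direction, and it is uniform in the initial separation, from neighboring sites to the scale $N^{2/3}$ and beyond. The answer is a single function of the scaled separation, given in terms of the Airy$_2$ process and a Brownian motion. The expected total variation distance of the two polymer measures has the same asymptotics. On the scale $N^{2/3}$ the two quenched quantities converge to one Bernoulli variable. In particular, the logarithmic factors in the bounds of Rassoul-Agha, Sepp\"al\"ainen and Shen can be removed. The proofs rest on an exact covariance identity for a weighted coalescence time.
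\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A directed polymer on $\Z^2$ is a random up-right path whose probability is proportional to the product of the i.i.d.\ weights that it visits. Sending the endpoint to infinity in a fixed direction produces a {\sl semi-infinite polymer}. Two such paths in a common environment can be coupled so that they coalesce \cite{GRSY,JR}. Kardar--Parisi--Zhang (KPZ) scaling predicts that paths started at distance $k$ are still apart after $N$ steps with probability of order $kN^{-2/3}$.

For geodesics of exponential last-passage percolation this order was established by Basu, Sarkar and Sly \cite{BSS}, following the duality of Pimentel \cite{Pim}. See also \cite{SS,LZ}. At positive temperature, Rassoul-Agha, Sepp\"al\"ainen and Shen \cite{RSS} studied the inverse-gamma polymer of \cite{Sep}. For an initial separation $\delta N^{2/3}$ they placed the averaged probability of slow coalescence between $c\delta$ and $C|\log\delta|^{10}\delta$. They also obtained the upper bound for the total variation distance. For neighboring starting points the two bounds differ by a factor $(\log N)^{10}$.

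More recent work relates coalescence to covariances through Gaussian integration by parts, beginning with Gu and Quastel \cite{GQ} for the KPZ equation. Rassoul-Agha, Shen, Zhang and Zheng \cite{RSZZ} express the meeting probability of O'Connell--Yor polymers as a derivative of a free-energy correlation. Formulas of this type for the directed landscape are due to Gu, Quastel and Xian \cite{GQX}, who also discuss the $t^{-2/3}$ tail, and to R.~Zhang \cite{RZ}. These models have Gaussian noise and a continuous space variable. The identities do not apply to lattice polymers, and a scaling limit by itself gives no information about starting points at distance $o(N^{2/3})$.

Here we remove the logarithm from the bounds of \cite{RSS} and then replace the bounds by an asymptotic formula valid at all separations. We also show that the total variation distance obeys the same formula, so the coupling by independent motion is asymptotically optimal.

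As in the papers above, we start from integration by parts. We use the kernel from Sepp\"al\"ainen's variance formula \cite{Sep} in two different ways on one staircase. Their difference is a divergence-free vector field, whose stream function $K$ turns out to be positive. This gives an exact formula for the sum of $K$ along a path up to the coalescence time. Monotonicity in the starting point then shows that three nearby paths rarely stay distinct, which links the lattice scale to the scale $N^{2/3}$. A derivative of the same identity in the direction parameter replaces $K$ by an explicit constant. Integrable probability enters only in the identification of the limit, through the Airy$_2$ process.

\subsection*{Organization of the paper}
Section \ref{s:main} states the results. Section \ref{s:stat} collects the known facts that we use. The covariance identity is proved in Section \ref{s:id}, and Section \ref{s:est} derives two estimates from it. Section \ref{s:lim} treats separations of order $N^{2/3}$, and Section \ref{s:proofs} completes the proofs. Two auxiliary proofs are in the appendix.

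\subsection*{Notation and conventions}
The {\sl level} of $z=(z_1,z_2)$ is $z_1+z_2$. We write $\lv xm=(x,m-x)$ for the vertex on level $m$ with first coordinate $x$. The rectangle $\{z\in\Z^2:0\le z\le v\}$ is $\llbracket0,v\rrbracket$. The gamma law with shape $\theta$ is $\Ga(\theta)$, and $\Psi_j$ is the derivative of order $j+1$ of $\log\Gamma$. A bar denotes centering, and $\|\cdot\|_s$ is the $L^s$ norm. Positive constants $c,C$ may change from line to line. Results of \cite{RSS} are numbered as in its arXiv version of May 2023.

\section{Main results}\label{s:main}

\subsection{Inverse-gamma polymer}
Fix $\mu>0$. Let $\{Y_z\}_{z\in\Z^2}$ be i.i.d.\ under $\mathbb P$, with $1/Y_z\sim\Ga(\mu)$. The partition function $Z_{x,y}$ is the sum, over up-right paths from $x$ to $y$, of the product of the weights on the path. For $\rho\in(0,\mu)$ put $\alpha=\mu-\rho$, $\beta=\rho$, and
\[
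\kappa=\Psi_1(\alpha)+\Psi_1(\beta),\quad
\xi=\frac{(\Psi_1(\beta),\Psi_1(\alpha))}{\kappa},\quad
\sigma^3=-\frac{\xi_1\Psi_2(\alpha)+\xi_2\Psi_2(\beta)}2,\quad
\ell=\frac{2\sigma^2}{\kappa}.
\]
Let $v_N=(\lfloor N\xi_1\rfloor,\lfloor N\xi_2\rfloor)$. The polymer measures from $a$ to $v_N$ converge almost surely to the law $\Pi_a$ of a Markov chain, whose transition probabilities do not depend on $a$ \cite{GRSY}.

Given the environment, place an arrow $e_1$ or $e_2$ at each vertex, independently and according to these transition probabilities. Call the law of the arrows $\cH$. Following the arrows from $a$ gives a path with law $\Pi_a$. Two such paths move independently until they meet and agree afterwards. This is the coupling of \cite{RSS}.

For $(i,j)\in\rect\setminus\{0\}$ consider the starting points $ie_1$ and $je_2$. Up to translation, these cover all pairs that lie on a down-right path. Let $\chi_N$ be the first vertex of a path on the north or east side of $\rect$. Define
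\begin{align*}
\sH_N(i,j)&=\cH\{\text{the paths from $ie_1$ and $je_2$ do not meet in }\rect\},\\
\sD_N(i,j)&=d_{\rm TV}\bigl(\Pi_{ie_1}\{\chi_N\in\cdot\,\},\ \Pi_{je_2}\{\chi_N\in\cdot\,\}\bigr).
\end{align*}

\subsection{Coalescence}
The first theorem gives the exact order, uniformly in the direction.

\begin{theorem}\label{t:order}
Let $\varepsilon\in(0,\mu/2)$. There are positive constants $c,C,N_0$ such that for $\rho\in[\varepsilon,\mu-\varepsilon]$, $N\ge N_0$ and $(i,j)\in\rect\setminus\{0\}$, both $\E\,\sH_N(i,j)$ and $\E\,\sD_N(i,j)$ lie between
\[
c\min\{1,(i+j)N^{-2/3}\}\qquad\text{and}\qquad C\min\{1,(i+j)N^{-2/3}\}.
\]
\end{theorem}

The case $i=j=\lfloor\delta N^{2/3}\rfloor$ removes the factor $|\log\delta|^{10}$ from Theorems 2.1 and 2.8 of \cite{RSS}, and supplies the matching lower bound for the latter.

To describe the asymptotics, let $\cA$ be the stationary Airy$_2$ process. Let $\cB$ be an independent two-sided Brownian motion with $\Var\cB(x)=2|x|$. Let $\tau$ be the almost surely unique maximizer of $\cB(x)+\cA(x)-x^2$. For $r\ge0$ put
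\begin{equation}\label{Phi}
\bb(r)=\E\,\cB(\tau+r),\qquad \Phi(r)=2\int_0^r\bb(s)\,ds-\frac43\,r\,\bb(r).
\end{equation}
The scaled separation of the starting points is
\[
r_N(i,j)=\frac{i\xi_2+j\xi_1}{\ell N^{2/3}}.
\]

\begin{theorem}\label{t:coal}
The function $\Phi$ is continuous, concave and nondecreasing, with $\Phi(0)=0$, $\Phi(\infty)=1$ and $\Phi'(0)=\frac23\bb(0)>0$. For every $\mu>0$ and $\rho\in(0,\mu)$,
\[
\lim_{N\to\infty}\ \max_{(i,j)\in\rect\setminus\{0\}}\ \biggl|\frac{\E\,\sH_N(i,j)}{\Phi(r_N(i,j))}-1\biggr|=0 .
\]
\end{theorem}

\subsection{Coupling and total variation distance}

\begin{theorem}\label{t:tv}
For every $\mu>0$ and $\rho\in(0,\mu)$,
\[
\lim_{N\to\infty}\ \max_{(i,j)\in\rect\setminus\{0\}}\ \frac{\E\,|\sH_N(i,j)-\sD_N(i,j)|}{\Phi(r_N(i,j))}=0 .
\]
Hence Theorem \ref{t:coal} also holds for $\sD_N$. If $r_N(i_N,j_N)\to r\in(0,\infty)$, then $(\sH_N(i_N,j_N),\sD_N(i_N,j_N))$ converges in distribution to $(I,I)$, where $I$ is a Bernoulli variable with mean $\Phi(r)$.
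\end{theorem}

Thus on the scale $N^{2/3}$ the environment alone decides whether the paths coalesce. At the other end of the range we obtain the exact tail for fixed starting points.

\begin{corollary}
For fixed $(i,j)\in\Z_{\ge0}^2\setminus\{0\}$, as $N\to\infty$,
\[
\E\,\sH_N(i,j)\sim\E\,\sD_N(i,j)\sim\frac{\E\,\cB(\tau)}{3\sigma^2}\,\bigl(i\Psi_1(\mu-\rho)+j\Psi_1(\rho)\bigr)N^{-2/3}.
\]
\end{corollary}

\begin{remark}
The error in Theorem \ref{t:coal} is relative to $\Phi$, not to $1-\Phi$. We do not determine the constant in the exponent of the fast coalescence bounds $e^{-Cr^3}$ of \cite[Theorem 2.3]{RSS}.
\end{remark}

\section{Stationary polymer and duality}\label{s:stat}

In Sections \ref{s:stat}--\ref{s:est} the constants $c,C$ are uniform over $\rho\in[\varepsilon,\mu-\varepsilon]$. We write $\bP$ and $\bE$ for the joint law of the environment and the arrows and its expectation.

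\subsection{Busemann function}
The following facts are from \cite{Sep,GRSY} and are summarized in \cite[Sections 3 and 5.1]{RSS}. The limit $W(z)=\lim_N\log(Z_{z,v_N}/Z_{0,v_N})$ exists almost surely and has translation-invariant increments. Put
\[
g_z=e^{W(z+e_1)-W(z)},\qquad h_z=e^{W(z+e_2)-W(z)},\qquad \check Y_z=(g_{z-e_1}+h_{z-e_2})^{-1}.
\]
Then $Y_z=(g_z+h_z)^{-1}$, and the arrow at $z$ is $e_1$ with probability $g_z/(g_z+h_z)$.

Along a down-right path, the variables $g\sim\Ga(\alpha)$ on horizontal edges and $h\sim\Ga(\beta)$ on vertical edges are independent. This family is independent of the weights $Y_z$ strictly southwest of the path. It is also independent of the weights $\check Y_z$ strictly northeast of the path, and $\check Y$ has the same law as $Y$. It follows that $z\mapsto-W(-z)$ has the law of $W$.

The transversal coordinate of $z$ is $\lambda(z)=\xi_2z_1-\xi_1z_2$, so that $\lambda\lv xm=x-m\xi_1$. By \cite[Theorem 2.1]{Sep},
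\begin{equation}\label{var}
\Var W(z)\le C|z|_1^{2/3}\qquad\text{if $z\ge0$ and $|\lambda(z)|\le1$.}
\end{equation}

\subsection{Dual paths}
Let $X^i_m$ be the first coordinate, on level $m$, of the path from $\lv i0$. It is nondecreasing in $i$.

A {\sl dual path} steps from $z$ to $z-e_l$ when the arrow at $z-e_1-e_2$ is $e_l$. This step has quenched probability $\check Y_ze^{W(z)-W(z-e_l)}$. So under $\bP$ the dual paths are distributed as the forward paths reflected through the origin. After a shift by $-(\frac12,\frac12)$, dual paths do not cross forward paths \cite[Section 5.2]{RSS}. Let $\check X^y_m$ be the first coordinate, on level $1$, of the dual path from $\lv y{m+1}$. Then
\begin{equation}\label{dual}
X^i_m\ge y\iff \check X^y_m\le i .
\end{equation}
For $i=0$ this event says that a stationary polymer leaves the origin along the vertical axis. The exit estimate \cite[Corollary 4.2 and Lemma A.5]{RSS}, see also \cite{LS}, therefore reads
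\begin{equation}\label{tail}
\bP\{|X^0_m-m\xi_1|\ge s\}\le Ce^{-cs^3/m^2},\qquad m\ge1,\ s>0 .
\end{equation}

\subsection{Coalescence by a given level}
Let $a,b$ lie on levels at most $n$. Let $H_n(a,b)$ be the $\cH$-probability that their paths occupy different vertices of level $n$. Let $d_n(a,b)$ be the total variation distance between the quenched laws of these two vertices. Then $d_n\le H_n$. Both are nonincreasing in $n$ and satisfy the triangle inequality. With translation invariance this gives, for integers $J\ge1$,
\begin{equation}\label{subadd}
\E\,d_n(a,b)\ge J^{-1}\,\E\,d_{n+J|b-a|_1}\bigl(a,a+J(b-a)\bigr).
\end{equation}
If the levels of $a$ and $b$ are in $[n-2N,n]$, then \eqref{tail} gives
\begin{equation}\label{far}
\E\,d_n(a,b)\ge1-Ce^{-c|\lambda(a-b)|^3/N^2}.
\end{equation}

For the pair $0,\lv k0$ we write $H^k_m$ and $d^k_m$, and we set $f_m(k)=\E H^k_m$. By inclusion--exclusion,
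\begin{equation}\label{three}
t_m(s):=\bP\{X^0_m<X^1_m<X^{s+1}_m\}=f_m(1)+f_m(s)-f_m(s+1).
\end{equation}
The left side is nondecreasing in $s$, so $f_m$ is concave. The mirror image of the event in \eqref{three} has the same probability.

Put $p^i_m(x)=\cH\{X^i_m=x\}$ and $q^i_m(x)=\cH\{X^i_m>x\}$. The Karlin--McGregor formula \cite{KM} gives, for $i<j$ and $x<y$,
\begin{equation}\label{KM}
\cH\{X^i_m=x,\ X^j_m=y\}=p^i_m(x)p^j_m(y)-p^i_m(y)p^j_m(x).
\end{equation}

\subsection{The Airy limit}
The next statement is used only in Section \ref{s:lim}. For $\rho=\mu/2$ it is contained in \cite[Corollary 25.2]{AH}. Appendix \ref{a:airy} deduces the general case from the same ingredients.

\begin{proposition}\label{p:airy}
Fix $\rho$. For integers $M,N$ put $n=N/\xi_2$ and $x=\lambda(M,N)/(\ell n^{2/3})$. As $N\to\infty$, the linearly interpolated process
\[
x\mapsto\frac{\log Z_{(1,1),(M,N)}+M\Psi_0(\alpha)+N\Psi_0(\beta)}{\sigma n^{1/3}}
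\]
converges in distribution to $\cA(x)-x^2$, in the topology of locally uniform convergence.
\end{proposition}

\section{A covariance identity}\label{s:id}

\subsection{Integration by parts at one vertex}
For $\theta,y>0$ define
\begin{equation}\label{Ltheta}
L_\theta(y)=\sum_{i\ge0}\frac1{\theta+i}\int_0^\infty e^{-ys}(1+s)^{-i-1}\,ds .
\end{equation}
This is the function $L(\theta,y)$ of \cite{Sep}, written in a form that displays its monotonicity.

Let $g\sim\Ga(\alpha)$ and $h\sim\Ga(\beta)$ be independent. Put $S=g+h$ and $\pi=g/S$. The coordinates $\omega=\log(g/h)$ and $t=\log S$ are independent, and $t$ has density $\gamma(t)=e^{\mu t-e^t}/\Gamma(\mu)$. Write
\[
\partial_1=g\partial_g=\partial_\omega+\pi\partial_t,\qquad
\partial_2=h\partial_h=-\partial_\omega+(1-\pi)\partial_t .
\]
Define
\begin{gather*}
\Lambda(\omega,t)=L_\alpha(g)+L_\beta(h),\qquad L(\omega)=\E[\Lambda\mid\omega],\\
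K(\omega,t)=\frac1{\gamma(t)}\int_{-\infty}^t\bigl(\Lambda(\omega,t')-L(\omega)\bigr)\gamma(t')\,dt',\\
U=L_\alpha(g)\partial_1-L_\beta(h)\partial_2-L(\omega)\partial_\omega,\qquad
\{\psi,F\}=\partial_\omega\psi\,\partial_tF-\partial_t\psi\,\partial_\omega F .
\end{gather*}
A dot denotes the derivative in $\alpha$, with $\beta=\mu-\alpha$ and with $\mu,g,h$ fixed. Since $\gamma$ does not depend on $\alpha$, we have $\dot L=\E[\dot\Lambda\mid\omega]$. The next lemma is proved in Appendix \ref{a:kernel}.

\begin{lemma}\label{l:kernel}
{\rm(a)} We have $K\ge c\one\{S\le1\}$ and $K+|\dot K|\le C(1+|t|)$. The variables $L>0$ and $\dot L$ have uniformly bounded moments of each order, and
\[
\E L_\beta(h)=\Psi_1(\beta),\qquad \E L=\kappa,\qquad \E\dot L_\beta(h)-\xi_1\E\dot L=\sigma^3 .
\]
{\rm(b)} Let $\psi$ and $F$ be smooth functions of $(\omega,t)$ with bounded first derivatives, and let $F$ have bounded second derivatives. Then
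\[
\E[\psi\,UF]=\E[K\{\psi,F\}],\qquad
\E[\psi\,\dot UF]=\E[\dot K\{\psi,F\}]-\E[K\psi\,\partial_tF].
\]
\end{lemma}

\subsection{Summing over a level}
Let $\eta_{m,x}=W\lv{x+1}m-W\lv xm$. For each $m$ these are i.i.d.\ copies of $\omega$. Let $K_{m,x}$ and $\dot K_{m,x}$ be the values of $K$ and $\dot K$ at the pair $(g,h)$ of the vertex $\lv xm$. For $i\ge0$ and $j>i$ define
\[
G_{ij}=W\lv j0-W\lv i0,\qquad M^i_m=\sum_{x\ge0}L(\eta_{m,x})q^i_m(x).
\]
Also put
\[
R_m=\sum_{x\ge0}\dot L(\eta_{m,x})q^0_m(x)-m\xi_1\E\dot L .
\]
Note that $M^i_m$ is nondecreasing in $i$. It is the quenched mean of $\sum_{0\le x<X^i_m}L(\eta_{m,x})$. The centered partial sums of $L(\eta_{m,x})$ and $\dot L(\eta_{m,x})$ are controlled by Doob's inequality. Together with \eqref{tail} this gives, for $m\le n$, $0\le i\le n^{2/3}$ and $s\ge1$,
\begin{equation}\label{moments}
\|M^i_m-\kappa E^{\cH}X^i_m\|_s\le C_sn^{1/2},\qquad
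\|M^i_m-\kappa m\xi_1\|_s+\|R_m\|_s\le C_sn^{2/3}.
\end{equation}

Let $Z^i_m(x)$ be the partition function from $\lv i0$ to $\lv xm$ with the last weight omitted. Iterating $e^{W(z)}=Y_z(e^{W(z+e_1)}+e^{W(z+e_2)})$ gives
\begin{equation}\label{gibbs}
e^{W\lv i0}=\sum_xZ^i_m(x)e^{W\lv xm},\qquad p^i_m(x)=Z^i_m(x)e^{W\lv xm-W\lv i0}.
\end{equation}

Call $\psi\in L^2$ {\sl $m$-admissible} if it is a function of the weights $Y$ below level $m$ and of finitely many $\eta_{m,x}$ with $x\ge0$, and if it is smooth in the $\eta_{m,x}$ with bounded first derivatives. Let $\nabla_\phi\psi$ be the derivative of $\psi$ when the profile $y\mapsto W\lv ym$ moves in the direction $\phi$ and the lower weights stay fixed. We use the directions
\[
\phi^i_{m,x}(y)=p^i_m(x)\one\{y>x\}-q^i_m(x)\one\{y=x\}.
\]

\begin{proposition}\label{p:ibp}
For $i,m\ge0$ and $m$-admissible $\psi$,
\begin{align}
\E\bigl[\psi\,(M^i_{m+1}-M^i_m-\Psi_1(\beta))\bigr]&=\sum_{x\ge0}\E\bigl[K_{m,x}\nabla_{\phi^i_{m,x}}\psi\bigr],\label{ibp1}\\
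\E\Bigl[\psi\sum_{x\ge0}K_{m,x}p^0_m(x)\Bigr]&=\E\bigl[\psi\,(\sigma^3-R_{m+1}+R_m)\bigr]+\sum_{x\ge0}\E\bigl[\dot K_{m,x}\nabla_{\phi^0_{m,x}}\psi\bigr].\label{ibp2}
\end{align}
\end{proposition}

\begin{proof}
Let $g_x,h_x$ be the variables at $\lv xm$. They lie on one staircase, so they are independent of each other and of the lower weights. Moreover
\[
\eta_{m,x}=\log(g_x/h_{x+1}),\qquad \eta_{m+1,x}=\log(g_x/h_x).
\]
Take $F=W\lv i0-W\lv0{m+1}$, and drop the superscript $i$. For $y\ge0$,
\[
W\lv ym-W\lv0{m+1}=\sum_{0\le x<y}\log(g_x/h_x)-\log h_y .
\]
By \eqref{gibbs}, the derivatives of $F$ in the pair $(g_x,h_x)$ are
\begin{gather*}
\partial_1F=q_m(x),\qquad \partial_2F=-q_m(x-1),\qquad \partial_tF=-p_m(x),\\
\partial_\omega F=q_m(x)+\pi p_m(x)=q_{m+1}(x).
\end{gather*}
Up to an additive constant, $\partial_1$ moves the level $m$ profile in the direction $\one\{y>x\}$, and $\partial_t$ moves it in the direction $-\one\{y=x\}$. Hence at the site $x$,
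\begin{gather*}
\{\psi,F\}=-p_m(x)\partial_1\psi-q_m(x)\partial_t\psi=-\nabla_{\phi_{m,x}}\psi,\\
UF=L_\alpha(g_x)q_m(x)+L_\beta(h_x)q_m(x-1)-L(\eta_{m+1,x})q_{m+1}(x).
\end{gather*}
Since $q_m(-1)=1$, the sum of $UF$ over $x\ge0$ is
\[
L_\beta(h_0)+\sum_{x\ge0}\bigl(L_\alpha(g_x)+L_\beta(h_{x+1})\bigr)q_m(x)-M_{m+1}.
\]
Condition on $(\eta_{m,x})_{x\ge0}$ and the lower weights, which determine $\psi$ and $q_m$. The first two terms then have conditional mean $\Psi_1(\beta)+M_m$. Applying the first identity of Lemma \ref{l:kernel}(b) at each site gives \eqref{ibp1}.

The same calculation with $i=0$ and $\dot U$ in place of $U$ gives
\[
\sum_{x\ge0}\E[\psi\,\dot UF]=\E\bigl[\psi\,(\E\dot L_\beta(h)-\xi_1\E\dot L-R_{m+1}+R_m)\bigr].
\]
Now \eqref{ibp2} follows from Lemma \ref{l:kernel}(a) and the second identity in part (b).
\end{proof}

\begin{corollary}\label{c:id}
For $0\le i<j$ and $n\ge1$ we have $\E(M^j_n-M^i_n)=\kappa(j-i)$, and
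\begin{equation}\label{id}
\Cov(G_{ij},M^i_n)=\sum_{m=0}^{n-1}\bE\bigl[K_{m,X^i_m}\one\{X^i_m<X^j_m\}\bigr].
\end{equation}
\end{corollary}

\begin{proof}
The first claim follows from \eqref{ibp1} with $\psi=1$. By \eqref{gibbs}, $\psi=\bar G_{ij}$ is $m$-admissible for every $m$, and $\nabla_\phi G_{ij}=\sum_y\phi(y)(p^j_m(y)-p^i_m(y))$. Thus \eqref{KM} gives
\begin{equation}\label{D}
\nabla_{\phi^i_{m,x}}G_{ij}=p^i_m(x)q^j_m(x)-q^i_m(x)p^j_m(x)=\cH\{X^i_m=x<X^j_m\}.
\end{equation}
Sum \eqref{ibp1} over $m<n$, and note that $M^i_0$ is independent of $G_{ij}$.
\end{proof}

\section{Coalescence estimates}\label{s:est}

\subsection{Three paths}

\begin{proposition}\label{p:three}
For $1\le k\le n^{2/3}$,
\begin{equation}\label{threebd}
0\le\sum_{m<n}\bigl(kf_m(1)-f_m(k)\bigr)=\sum_{m<n}\sum_{s=1}^{k-1}t_m(s)\le Ck^{5/4}n^{1/6}.
\end{equation}
Consequently $f_n(1)\le Cn^{-2/3}$.
\end{proposition}

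\begin{proof}
The equality follows from \eqref{three}. Let $0\le i<j<l$. Add \eqref{id} for the pairs $(i,j)$ and $(j,l)$, and subtract it for $(i,l)$. This gives
\begin{equation}\label{id3}
\Cov(G_{jl},M^j_n-M^i_n)=\sum_{m<n}\sum_x\E[K_{m,x}T_{m,x}],
\end{equation}
where $T_{m,x}=\cH\{X^i_m<X^j_m=x<X^l_m\}$.

We first remove the weight $K$ from the right side. By the same combination of \eqref{D}, $T_{m,x}$ is the $3\times3$ determinant whose rows are
\[
\bigl(\cH\{X^u_m<x\},\ \cH\{X^u_m=x\},\ \cH\{X^u_m>x\}\bigr),\qquad u=i,j,l .
\]
Condition on $\eta_{m+1,\cdot}$ and on all weights on levels at most $m$, except the weight $1/S$ at $\lv xm$. Then $S\sim\Ga(\mu)$. By \eqref{gibbs}, each row has the form
\[
\frac{(A_1S,\ A_2,\ A_3S)}{(A_1+A_3)S+A_2}
\]
with constants $A_1,A_2,A_3\ge0$. So $T_{m,x}/S^2$ is nonincreasing in $S$. Weighting $\Ga(\mu)$ by $S^2$ gives $\Ga(\mu+2)$, and two nonincreasing functions of $S$ are positively correlated. Therefore
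\[
\E[K_{m,x}T_{m,x}]\ge c\,\E[T_{m,x};\,S\le1]\ge c\,\mathbb P\{\Ga(\mu+2)\le1\}\,\E T_{m,x}.
\]

Now take $(i,j,l)=(j-1,j,k)$ in \eqref{id3} and sum over $1\le j<k$. Put $G^*=\max_{0\le j<k}|\bar G_{jk}|$ and $V=M^k_n-M^0_n$. Since $M^j_n$ is nondecreasing in $j$,
\[
c\sum_{m<n}\sum_{s=1}^{k-1}t_m(s)\le\E[G^*V]\le\E[(G^*)^4V]^{1/4}(\E V)^{3/4}\le\|G^*\|_8\,\|V\|_2^{1/4}(\E V)^{3/4}.
\]
Here $\|G^*\|_8\le Ck^{1/2}$ by Doob's inequality, $\|V\|_2\le Cn^{2/3}$ by \eqref{moments}, and $\E V=\kappa k$. This proves \eqref{threebd}.

For the last claim take $k=\lfloor n^{2/3}\rfloor$. Since $f_m(1)\ge f_n(1)$ and $f_m(k)\le1$, we get $nkf_n(1)\le Cn$.
\end{proof}

\subsection{A quenched zero--one law}

\begin{proposition}\label{p:01}
Fix $R>0$. For $1\le k\le Rn^{2/3}$,
\[
\sum_{m<n}\E\min\{H^k_m,\,1-d^k_m\}\le C_R\,n^{29/30}.
\]
\end{proposition}

Both $H^k_m-d^k_m$ and $H^k_m(1-H^k_m)$ are bounded by this minimum.

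\begin{proof}
We may assume that $n$ is large. Let $s=\lceil n^{8/15}\rceil$.

The first step is to show that each quenched law is concentrated. The density of $\eta_{m,x}$ is proportional to $e^{\alpha\eta}(1+e^\eta)^{-\mu}$. Its negative logarithmic derivative $\varsigma(\eta)=\mu e^\eta/(1+e^\eta)-\alpha$ is bounded and has mean zero. By \eqref{gibbs}, the derivative of $q=q^0_m(x)$ in $\eta_{m,x}$ is $q(1-q)$. Integration by parts gives
\begin{align*}
\E\sum_xq^0_m(x)(1-q^0_m(x))&=\E\sum_{x\ge0}\varsigma(\eta_{m,x})q^0_m(x)\\
&\le\E\max_{y\le m}\Bigl|\sum_{0\le x<y}\varsigma(\eta_{m,x})\Bigr|\le C\sqrt m .
\end{align*}
Let $z^i$ be a median of $p^i_m$. Then
\[
E^{\cH}|X^i_m-z^i|=\sum_x\min\{q^i_m(x),1-q^i_m(x)\}\le2\sum_xq^i_m(x)(1-q^i_m(x)).
\]
So $\epsilon^i=\cH\{|X^i_m-z^i|>s/4\}$ satisfies $\E\epsilon^i\le C\sqrt n/s\le Cn^{-1/30}$.

If $z^k-z^0>s/2$, then $1-d^k_m\le\epsilon^0+\epsilon^k$. Otherwise $H^k_m\le\epsilon^0+\epsilon^k+\cH\{0<X^k_m-X^0_m\le s\}$. A union bound over neighboring starting points gives
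\begin{equation}\label{minbd}
\E\min\{H^k_m,1-d^k_m\}\le Cn^{-1/30}+k\,\bP\{0<X^1_m-X^0_m\le s\}.
\end{equation}

Let $\mathcal P=\{X^i_m:i\in\Z\}$. By \eqref{dual}, $y\in\mathcal P$ if and only if $\check X^y_m<\check X^{y+1}_m$. Translation invariance and self-duality give
\begin{align*}
\bP\{0<X^1_m-X^0_m\le s\}&=\sum_{i\in\Z}\bP\{X^i_m=0<X^{i+1}_m\le s\}
=\bP\{0\in\mathcal P,\ \mathcal P\cap[1,s]\ne\emptyset\}\\
&=\bP\{\check X^0_m<\check X^1_m<\check X^{s+1}_m\}=t_m(s).
\end{align*}
Since $t_m$ is nondecreasing, \eqref{threebd} with $2s$ in place of $k$ gives $\sum_{m<n}t_m(s)\le Cs^{1/4}n^{1/6}\le Cn^{3/10}$. Now sum \eqref{minbd} over $m<n$.
\end{proof}

\section{Scaling limit}\label{s:lim}

In this section $\rho$ is fixed, and $k=k_n$ satisfies $k/(\ell n^{2/3})\to r\in(0,\infty)$. Write $G=G_{0k}$ and $H_m=H^k_m$. We evaluate the two sides of \eqref{id} in turn.

\subsection{Averaging the weight}

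\begin{proposition}\label{p:avg}
As $n\to\infty$,
\[
\sigma^3\sum_{m<n}f_m(k)=\kappa\Cov(G,X^0_n)+o(n).
\]
\end{proposition}

\begin{proof}
By \eqref{moments}, $\Cov(G,M^0_n)=\kappa\Cov(G,X^0_n)+O(n^{5/6})$.

Let $K^*$ be the maximum of $K_{m,x}+|\dot K_{m,x}|$ over $0\le x\le m<n$. Lemma \ref{l:kernel}(a) gives $\|K^*\|_2\le C\log n$. By the Cauchy--Schwarz inequality and Proposition \ref{p:01},
\begin{equation}\label{err}
\E\Bigl[K^*\sum_{m<n}H_m(1-H_m)\Bigr]\le C(\log n)\bigl(n\cdot n^{29/30}\bigr)^{1/2}=o(n).
\end{equation}
The numbers $D(x)=\cH\{X^0_m=x<X^k_m\}$ satisfy $0\le D\le p^0_m$ and $\sum_xD(x)=H_m$. Hence $\sum_x|D(x)-H_mp^0_m(x)|\le2H_m(1-H_m)$. So \eqref{id} and \eqref{err} give
\begin{equation}\label{step1}
\Cov(G,M^0_n)=\sum_{m<n}\E\Bigl[H_m\sum_xK_{m,x}p^0_m(x)\Bigr]+o(n).
\end{equation}

We apply \eqref{ibp2} with $\psi=H_m$. To bound the derivatives of $H_m$, define a probability measure on pairs by
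\[
\nu(x,y)=\begin{cases}
p^0_m(x)p^k_m(y)-p^0_m(y)p^k_m(x),&x<y,\\
p^0_m(x)p^k_m(x),&x=y,\\
2p^0_m(x)p^k_m(y),&x>y.
\end{cases}
\]
By \eqref{KM}, $\nu\ge0$ and $H_m=\nu\{x<y\}$. By \eqref{gibbs}, adding $\epsilon\phi$ to the profile multiplies $\nu(x,y)$ by $e^{\epsilon(\phi(x)+\phi(y))}$ and renormalizes it. Therefore
\[
|\nabla_\phi H_m|=\bigl|\Cov_\nu\bigl(\one\{x<y\},\,\phi(x)+\phi(y)\bigr)\bigr|\le4\|\phi\|_\infty H_m(1-H_m).
\]
In particular $H_m$ is $m$-admissible. The direction $\phi=\sum_x\dot K_{m,x}\phi^0_{m,x}$ has $\|\phi\|_\infty\le2K^*$. So by \eqref{err}, the last term of \eqref{ibp2} sums to $o(n)$ over $m<n$.

Finally, $H_m\in[0,1]$ is nonincreasing in $m$, and $R_0=0$. Summation by parts and \eqref{moments} give
\[
\E\Bigl|\sum_{m<n}H_m(R_{m+1}-R_m)\Bigr|\le\E\max_{m\le n}|R_m|\le\Bigl(\sum_{m\le n}\|R_m\|_6^6\Bigr)^{1/6}\le Cn^{5/6}.
\]
Thus the right side of \eqref{step1} equals $\sigma^3\sum_{m<n}\E H_m+o(n)$.
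\end{proof}

\subsection{The covariance}

\begin{proposition}\label{p:cov}
The function $\bb$ is finite and continuous, and
\[
\lim_{n\to\infty}\frac{\Cov(G,X^0_n)}{\sigma\ell n}=\Theta(r):=\int_0^r\bb(s)\,ds .
\]
\end{proposition}

\begin{proof}
For real $w$ let $y=\lceil n\xi_1+w\ell n^{2/3}\rceil$. Then
\begin{equation}\label{riemann}
\frac{\Cov(G,X^0_n)}{\sigma\ell n}=\int_{\mathbb R}\bE\Bigl[\frac{\bar G}{\sigma n^{1/3}}\,\one\{X^0_n\ge y\}\Bigr]dw .
\end{equation}
Since $\bar G$ is centered, the indicator may be replaced by minus the indicator of the complement. The Cauchy--Schwarz inequality and \eqref{tail} then bound the integrand by $Ce^{-c|w|^3}$. It remains to find its limit for fixed $w$.

Let the dual path from $z=\lv y{n+1}$ first reach the horizontal axis at $\theta e_1$. By \eqref{dual}, $\{X^0_n\ge y\}=\{\theta\le0\}$. Multiplying the dual transition probabilities gives
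\[
\cH\{\theta=j\}=e^{W(z)-W(je_1)}\,\check Z_{(j,1),z},
\]
where $\check Z$ is the partition function in the weights $\check Y$. These partition functions are independent of the random walk $j\mapsto W(je_1)$, whose steps are distributed as $\log\Ga(\alpha)$.

Use the coordinate $x=\xi_2j/(\ell n^{2/3})$. Since $\Psi_1(\alpha)=\kappa\xi_2$ and $\kappa\ell=2\sigma^2$, Donsker's theorem gives
\[
-\bar W(je_1)/(\sigma n^{1/3})\Rightarrow\cB(x).
\]
The process $j\mapsto\check Z_{(j,1),z}$ has the law of $j\mapsto Z_{(1,1),(z_1-j+1,z_2)}$. By Proposition \ref{p:airy} and the reflection symmetry of $\cA$, the function $\log\cH\{\theta=j\}/(\sigma n^{1/3})$, after subtraction of a term independent of $j$, converges jointly with the walk to
\begin{equation}\label{profile}
\cB(x)+\cA(x-w)-(x-w)^2 .
\end{equation}
The convergence is in distribution, locally uniformly in $x$.

Next we localize $\theta$. A vertex on level $m$ with transversal coordinate $\lambda$ has second coordinate $m\xi_2-\lambda$. Apply \eqref{tail} to the dual path on the levels $\pm\lfloor Rn^{2/3}\rfloor$. For $R\ge C(1+|w|)$ this gives
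\begin{equation}\label{theta}
\limsup_{n\to\infty}\bP\{|\theta|>Rn^{2/3}\}\le Ce^{-cR^3}.
\end{equation}
Let $\tau_w$ be the unique maximizer of \eqref{profile}. Use the Skorokhod representation, and fix a compact interval with $\tau_w$ in its interior. The part of this interval outside any neighborhood of $\tau_w$ has quenched mass at most $Cn^{2/3}e^{-c'n^{1/3}}$ for large $n$, with a random $c'>0$. Together with \eqref{theta}, this shows that $\xi_2\theta/(\ell n^{2/3})\Rightarrow\tau_w$ jointly with the walk.

For $w=0$ we obtain $\mathbb P\{|\tau|>R\}\le Ce^{-cR^3}$. Hence $\sup_{|x|\le|\tau|+R}|\cB(x)|$ is integrable, and $\bb$ is finite and continuous.

Put $k'=\lfloor k/\xi_2\rfloor$. The vector $k'e_1-\lv k0$ is nonnegative and has $|\lambda|\le1$. By \eqref{var}, $\Var(G-W(k'e_1))=O(n^{4/9})$. So $\bar G/(\sigma n^{1/3})\Rightarrow-\cB(r)$, jointly with the limits above, and this variable is bounded in $L^2$. Thus for all but countably many $w$, the integrand in \eqref{riemann} tends to
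\[
-\E[\cB(r)\one\{\tau_w\le0\}]=\E[\cB(r)\one\{\tau_w>0\}]
=\E\bigl[(\cB(r-w)-\cB(-w))\one\{\tau>-w\}\bigr].
\]
The last step uses the stationary increments of $\cB$. Set $x=-w$. The increment is centered, so we may replace $\one\{\tau>x\}$ by $\one\{\tau>x\}-\one\{x<0\}$. By Fubini's theorem, the limit of \eqref{riemann} is
\[
\E\int_0^\tau\bigl(\cB(x+r)-\cB(x)\bigr)dx=\E\int_0^r\bigl(\cB(\tau+s)-\cB(s)\bigr)ds=\Theta(r).\qedhere
\]
\end{proof}

Since $\kappa\sigma\ell=2\sigma^3$, the two propositions give
\begin{equation}\label{cesaro}
\lim_{n\to\infty}\frac1n\sum_{m<n}f_m(k)=2\Theta(r).
\end{equation}

\subsection{Removing the time average}

\begin{proposition}\label{p:macro}
Let $a_n,b_n\in\Z^2$ have norm $O(n^{2/3})$, and let $|\lambda(a_n-b_n)|/(\ell n^{2/3})\to r\in(0,\infty)$. Then $\E H_n(a_n,b_n)$ and $\E d_n(a_n,b_n)$ both tend to $\Phi(r)$, and
\[
\E\bigl[H_n(a_n,b_n)(1-H_n(a_n,b_n))\bigr]\to0 .
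\]
\end{proposition}

\begin{proof}
First take the pair $0,\lv k0$. For $u>0$, apply \eqref{cesaro} with $\lceil un\rceil$ in place of $n$:
\[
\frac1n\sum_{m<un}f_m(k)\to2u\,\Theta(ru^{-2/3}).
\]
The derivative of the limit at $u=1$ is $\Phi(r)$. Since $f_m(k)$ is monotone in $m$, the value $f_n(k)$ lies between its averages over $[n,(1+\epsilon)n)$ and over $[(1-\epsilon)n,n)$. Letting $n\to\infty$ and then $\epsilon\to0$ gives $f_n(k)\to\Phi(r)$. By Proposition \ref{p:01}, the monotone sequence $\E d^k_m$ has the same limiting averages, so $\E d^k_n\to\Phi(r)$ too. For $m\le n$,
\[
\E[H_n(1-H_n)]\le\E[H_m(1-H_m)]+f_m(k)-f_n(k).
\]
Average over $m\in[(1-\epsilon)n,n)$, use Proposition \ref{p:01}, and let $\epsilon\to0$. This proves the last claim.

For a general pair, suppose that $b=b_n$ is on the higher level. Choose $a'$ on that level with $|\lambda(a'-a_n)|\le1$. The path from $a_n$ reaches this level in $O(n^{2/3})$ steps. By \eqref{tail}, it arrives within $\sqrt n$ sites of $a'$ with probability $1-o(1)$. The ordering of paths and Proposition \ref{p:three} give $\E H_n(a_n,a')\le o(1)+Cn^{1/2-2/3}$. By the triangle inequality we may replace $a_n$ by $a'$. A translation then reduces the claim to the first case.
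\end{proof}

The properties of $\Phi$ in Theorem \ref{t:coal} now follow. As a limit of the $f_n$, it is concave and nondecreasing. By \eqref{far}, $\Phi(\infty)=1$. By \eqref{Phi} and the continuity of $\bb$, it is continuous, with $\Phi(0)=0$ and $\Phi'(0)=\frac23\bb(0)$. Concavity forces $\Phi'(0)>0$.

\begin{proposition}\label{p:micro}
As $n\to\infty$, $f_n(1)\sim\Phi'(0)/(\ell n^{2/3})$.
\end{proposition}

\begin{proof}
Take $k=\lceil r\ell n^{2/3}\rceil$ with $r\ell<1$. Divide \eqref{threebd} by $kn^{1/3}$ and use \eqref{cesaro}:
\[
\limsup_{n\to\infty}\Bigl|n^{-1/3}\sum_{m<n}f_m(1)-\frac{2\Theta(r)}{r\ell}\Bigr|\le Cr^{1/4}.
\]
Letting $r\to0$ gives $\sum_{m<n}f_m(1)\sim2\bb(0)n^{1/3}/\ell$. The terms are monotone, so $f_n(1)\sim\frac23\bb(0)n^{-2/3}/\ell$.
\end{proof}

\section{Proofs of the main theorems}\label{s:proofs}

Write $a=ie_1$, $b=je_2$ and $\Delta=\lambda(a-b)=i\xi_2+j\xi_1$. Then $c(i+j)\le\Delta\le i+j$. We omit the arguments of $\sH_N$, $\sD_N$ and $r_N$.

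We first compare the rectangle with a level. Every vertex of $\rect$ is on a level at most $N$. Paths that differ on level $N$ have therefore not met in $\rect$. Also, by the Markov property, the position on level $N$ is obtained from $\chi_N$ through a kernel that does not depend on the starting point. Hence
\begin{equation}\label{lower}
d_N(a,b)\le\min\{\sH_N,\sD_N\}.
\end{equation}
Now let $\epsilon\in(0,\frac12]$, $n=\lfloor(1-\epsilon)N\rfloor$ and $i+j=O(N^{2/3})$. Suppose that on level $n$ the two paths share a vertex strictly southwest of $v_N$. Then they have met in $\rect$, and they have the same $\chi_N$. By \eqref{tail}, for large $N$,
\begin{equation}\label{upper}
\E\max\{\sH_N,\sD_N\}\le\E H_n(a,b)+Ce^{-c\epsilon^3N}.
\end{equation}
The triangle inequality along the axes gives
\begin{equation}\label{edges}
\E H_n(a,b)\le i\,\E H_{n-i}(0,e_1)+j\,\E H_{n-j}(0,e_2).
\end{equation}
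Conditioning on the arrow at the origin gives
\begin{equation}\label{split}
\E H_n(0,e_1)+\E H_n(0,e_2)=f_{n-1}(1).
\end{equation}

\begin{proof}[Proof of Theorem \ref{t:order}]
For the upper bound we may assume that $i+j\le N^{2/3}$. Combine \eqref{upper}--\eqref{split}, for $\epsilon=\frac12$, with the bound $f_n(1)\le Cn^{-2/3}$ of Proposition \ref{p:three}.

For the lower bound, choose $R$ so that the right side of \eqref{far} is at least $\frac12$ whenever $|\lambda(a-b)|\ge RN^{2/3}$. If $\Delta\ge RN^{2/3}$, then \eqref{lower} and \eqref{far} finish the proof. Otherwise apply \eqref{subadd} with $J=\lceil RN^{2/3}/\Delta\rceil$. Since $J|b-a|_1\le CN^{2/3}$, \eqref{far} applies to the pair $a$, $a+J(b-a)$ for $N\ge N_0$. Thus $\E d_N(a,b)\ge1/(2J)\ge c\Delta N^{-2/3}$.
\end{proof}

\begin{proof}[Proof of Theorems \ref{t:coal} and \ref{t:tv}]
It suffices to consider sequences $(i_N,j_N)$ along which $r_N\to r\in[0,\infty]$. We show that
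\begin{equation}\label{goal}
\liminf_{N\to\infty}\frac{\E d_N(a,b)}{\Phi(r_N)}\ge1,\qquad
\limsup_{N\to\infty}\frac{\E\max\{\sH_N,\sD_N\}}{\Phi(r_N)}\le1 .
\end{equation}
By \eqref{lower}, this implies both uniform limits.

If $r=\infty$, then \eqref{goal} follows from \eqref{far} and $\Phi(\infty)=1$.

If $0<r<\infty$, the first bound is given by Proposition \ref{p:macro}. By \eqref{upper}, the upper limit in \eqref{goal} is at most $\Phi(r(1-\epsilon)^{-2/3})/\Phi(r)$, which tends to $1$ as $\epsilon\to0$. It follows that $\sH_N$, $\sD_N$, $d_N(a,b)$ and $H_N(a,b)$ differ by $o(1)$ in $L^1$. The last claim of Proposition \ref{p:macro} then gives the Bernoulli limit.

Let $r=0$, so that $\Phi(r_N)\sim\Phi'(0)r_N$. Fix $\delta>0$ and apply \eqref{subadd} with $J=\lceil\delta/r_N\rceil$. Since $J|b-a|_1=O(N^{2/3})$ and $Jr_N\to\delta$, Proposition \ref{p:macro} gives
\[
\liminf_{N\to\infty}\frac{\E d_N(a,b)}{r_N}\ge\frac{\Phi(\delta)}\delta .
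\]
Letting $\delta\to0$ proves the first bound in \eqref{goal}.

Apply this bound with $(i,j)=(1,0)$ and $(0,1)$. It shows that the lower limits of
\[
\frac{\ell n^{2/3}}{\Phi'(0)}\,\E H_n(0,e_1)\qquad\text{and}\qquad\frac{\ell n^{2/3}}{\Phi'(0)}\,\E H_n(0,e_2)
\]
are at least $\xi_2$ and $\xi_1$, respectively. By \eqref{split} and Proposition \ref{p:micro}, their sum tends to $1=\xi_1+\xi_2$. So they converge to $\xi_2$ and $\xi_1$. Now \eqref{upper} and \eqref{edges} give
\[
\E\max\{\sH_N,\sD_N\}\le(1+o(1))(1-\epsilon)^{-2/3}\,\Phi'(0)\,r_N .
\]
The exponential error is negligible because $r_N\ge cN^{-2/3}$. Letting $\epsilon\to0$ completes the proof.
\end{proof}

\appendix
\section{Auxiliary results}

\subsection{Proof of Lemma \ref{l:kernel}}\label{a:kernel}
Let $y\sim\Ga(\theta)$, and let $z$ be purely imaginary. Then
\[
\E\Bigl[y^z\int_0^\infty e^{-ys}(1+s)^{-i-1}ds\Bigr]=\frac{\E y^z}{\theta+z+i}.
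\]
Summing over $i$ in \eqref{Ltheta} gives $\E[zy^zL_\theta(y)]=(\Psi_0(\theta+z)-\Psi_0(\theta))\E y^z$. The right side equals $\Cov(\log y,y^z)$. By Fourier inversion, for smooth compactly supported $F$,
\begin{equation}\label{stein}
\E[L_\theta(y)\,yF'(y)]=\Cov(\log y,F(y)).
\end{equation}
The case $z=0$ of the first display gives $\E L_\theta(y)=\Psi_1(\theta)$ and
\[
\E[\partial_\theta L_\theta(y)]=-\sum_{i\ge0}(\theta+i)^{-3}=\tfrac12\Psi_2(\theta).
\]
These yield the three expectations in part (a).

Write $L_\theta(y)=\int_0^\infty e^{-ys}\varphi_\theta(s)\,ds$. The series for $\varphi_\theta$ shows that
\[
\frac{s}{\theta(1+s)}\le s\varphi_\theta(s)\le\frac1\theta,\qquad|\partial_\theta\varphi_\theta|\le\frac{\varphi_\theta}\theta .
\]
Therefore $c/(1+y)\le-yL'_\theta(y)\le C$, and $L_\theta(y)+|\partial_\theta L_\theta(y)|\le C(1+|\log y|)$. This gives the moment bounds. It also gives
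\[
\frac c{1+S}\le-\partial_t\Lambda\le C,\qquad|\partial_t\dot\Lambda|\le C .
\]

The definition of $K$ can be rewritten as
\[
K(\omega,t)=\frac1{\gamma(t)}\iint_{t'<t<t''}\bigl(\Lambda(\omega,t')-\Lambda(\omega,t'')\bigr)\gamma(t')\gamma(t'')\,dt'\,dt'' .
\]
The same formula holds for $\dot K$, with $\dot\Lambda$ in place of $\Lambda$. By \eqref{stein}, replacing $\Lambda$ by $-t$ produces $L_\mu(S)$. Hence $K>0$ and $K+|\dot K|\le CL_\mu(S)\le C(1+|t|)$. For $t\le0$, restrict the integral to $t''\in[1,2]$. There $\Lambda(\omega,t')-\Lambda(\omega,t'')\ge c$, and $\int_{-\infty}^t\gamma\ge\gamma(t)/\mu$. So $K\ge c$ when $S\le1$. This proves (a).

For (b), let $\varrho=g^\alpha h^\beta e^{-S}/(\Gamma(\alpha)\Gamma(\beta))$ be the density of $(\omega,t)$. By \eqref{stein}, the field $V=L_\alpha(g)\partial_1-L_\beta(h)\partial_2$ satisfies $\E[VF]=\Cov(\omega,F)$. Its $\omega$-component is $\Lambda$. Taking $F$ to be a function of $\omega$ gives $\E[L\,\partial_\omega F]=\Cov(\omega,F)$. This extends to all test functions $F(\omega,t)$, because $t$ is independent of $\omega$. So $\E[UF]=0$, which means that $\varrho U$ has zero divergence.

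Write $U=U^\omega\partial_\omega+U^t\partial_t$. Since $U^\omega=\Lambda-L$, the definition of $K$ gives the first of the identities
\begin{equation}\label{stream}
\varrho U^\omega=\partial_t(\varrho K),\qquad\varrho U^t=-\partial_\omega(\varrho K).
\end{equation}
The two sides of the second identity have the same $t$-derivative, because the divergence is zero. Both vanish as $t\to-\infty$, so they are equal.

Now differentiate \eqref{stream} in $\alpha$. Since $\dot\varrho=(\omega-\E\omega)\varrho$, we get
\[
\varrho\dot U^\omega=\partial_t(\varrho\dot K),\qquad\varrho\dot U^t=-\partial_\omega(\varrho\dot K)-\varrho K .
\]
Insert these formulas into $\E[\psi\,UF]$ and $\E[\psi\,\dot UF]$, and integrate by parts. The mixed second derivatives of $F$ cancel, which leaves the identities in (b). There are no boundary terms, since $\varrho$ decays exponentially in $|\omega|+|t|$ and all other factors grow at most linearly.\qed

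\subsection{Proof of Proposition \ref{p:airy}}\label{a:airy}
We combine three results.

\begin{enumerate}
\item[(i)] By \cite[Theorem 1.2]{BCD1}, if $M/N\to\xi_1/\xi_2$, then
\[
\frac{\log Z_{(1,1),(M,N)}-\min_\epsilon\{-M\Psi_0(\alpha+\epsilon)-N\Psi_0(\beta-\epsilon)\}}{\sigma n^{1/3}}
\]
converges to the GUE Tracy--Widom law.

\item[(ii)] By \cite[Proposition 6.4]{BCD2}, $M\mapsto\log Z_{(1,1),(M,N)}$ is the top curve of a Gibbsian line ensemble with steps $-\log\Ga(\mu)$ and exponential interaction. Theorem 1.1 of \cite{DW} applies to this Gibbs property with any slope $p$. Its hypothesis is that the rescaled top curve, after subtraction of the line of slope $p$ and of a concave parabola, has one-point limit laws that form a tight family. Its conclusion is that the rescaled ensembles are tight and that every limit has the Brownian Gibbs property. The variance is that of the step law, exponentially tilted to have mean $p$.

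\item[(iii)] By \cite{AH}, a Brownian Gibbsian line ensemble whose top curve plus $2^{-1/2}x^2$ has tight one-point marginals is $2^{-1/2}$ times the parabolic Airy line ensemble, up to an independent affine shift.
\end{enumerate}

By Taylor expansion, the minimum in (i) equals
\[
-M\Psi_0(\alpha)-N\Psi_0(\beta)-\sigma n^{1/3}x^2+o(n^{1/3}).
\]
So the one-point marginals of our process converge to those of $\cA(x)-x^2$, and (ii) applies with $p=-\Psi_0(\alpha)$. The tilted step is $-\log\Ga(\alpha)$, with variance $\Psi_1(\alpha)$. In our scaling this is variance $2$ per unit of $x$. By (iii), every limit point of our process is $\cA(x)-x^2$ plus an independent affine function. Its one-point marginals are already those of $\cA(x)-x^2$, so the affine function is zero.\qed

\end{document}
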